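\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\title{No-go Theorems for Extended Holographic Dark Energy with Hubble Horizon and Arbitrary Brans-Dicke Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gong and Liu ruled out extended holographic dark energy with the Hubble cutoff for a constant Brans-Dicke parameter $\omega>10^4$, and left open the case of a variable $\omega$. We treat every coupling function $\omega(\phi)>-3/2$. An increasing $\omega$ can produce a transition to acceleration, but a monotonic quantity shows that the acceleration cannot last and gives an optimal bound on the expansion. If $\omega>10^4$ and $\Omega_m\le1/2$ today, the shift parameter of the microwave background is less than $1.62$ for every holographic parameter $c$, whereas the measured value is $1.75$. For $c^2\ge1/2$ it is less than $\sqrt2$, even with an arbitrary non-negative potential. If an arbitrary dark sector interaction is also allowed, the observed sound horizon excludes a long matter dominated era for $c^2\ge 1/2$.
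\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Type Ia supernovae showed in 1998 that the expansion of the universe is speeding up \cite{acc}. Together with the cosmic microwave background (CMB) and the baryon acoustic oscillations, they point to a long matter dominated era followed by a recent accelerated one \cite{planck}. A cosmological constant fits this history, but its small value is unexplained, and many dynamical forms of dark energy have been studied \cite{rev}.

The holographic dark energy (HDE) model starts from the relation between the ultraviolet and infrared (IR) cutoffs found by Cohen, Kaplan and Nelson \cite{cohen}. Its density is $\rho_h=3c^2/(8\pi GL^2)$, where $L$ is the IR cutoff and $c$ is a constant. Hsu showed that the simplest choice, $L=H^{-1}$, gives no acceleration \cite{hsu}. Li obtained acceleration by using the future event horizon \cite{li}, whose existence already presupposes it. Pav\'on and Zimdahl kept the Hubble horizon and added an interaction with dark matter \cite{pz}. A review is given in \cite{wwl}, and a recent negative result for the Hubble cutoff in Einstein-Cartan gravity in \cite{ilq}.

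Gong formulated HDE in Brans-Dicke theory, where it is called extended holographic dark energy (EHDE) \cite{gong04}. The Hubble cutoff was studied in this setting with power law solutions in \cite{bp,ns,xu}. Gong and Liu \cite{gl} went beyond power laws and obtained a no-go theorem for constant $\omega>10^4$, the range allowed by solar system experiments \cite{cassini}. They also argued against an interacting model, using numerical solutions with a constant interaction rate. They noted that a coupling $\omega(\phi)$ which increases with time might change the result. Bisabr then considered scalar-tensor theories with a potential and an interaction, assuming $\phi\propto a^n$ \cite{bisabr}. Liu, Gong and Chen found accelerating attractors for constant $\omega$ and a power law potential, and concluded that a potential makes the model viable \cite{lgc}.

In this paper we make no ansatz for the solution or for $\omega(\phi)$. We use the method of eliminating the scalar kinetic term which is due to Boisseau {\it et al} \cite{beps}. With it, Esposito-Far\`ese and Polarski showed that flat scalar-tensor models with no potential and no HDE can follow the $\Lambda$CDM expansion only at low redshift \cite{efp}. Our bounds include the HDE and do not prescribe the expansion history. In section II we show that a transition is possible but cannot last. In section III we prove the main no-go theorem, which bounds the distance to last scattering and also excludes the HDE dominated examples of \cite{lgc}. Section IV treats arbitrary interactions.

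\section{EHDE Model}

We work in the Jordan frame with
\be
{\cal L}=\frac{\sqrt{-g}}{16\pi}\left[\phi R-\frac{\omega(\phi)}{\phi}g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-V(\phi)\right]-{\cal L}_m .
\ee
For the flat Friedmann-Robertson-Walker metric with $a_0=1$, the field equations are
\begin{gather}
\label{fried}
H^2+H\frac{\dot\phi}{\phi}-\frac{\omega}{6}\frac{\dot\phi^2}{\phi^2}-\frac{V}{6\phi}
=\frac{8\pi}{3\phi}(\rho_m+\rho_r+\rho_h),\\
\label{scalar}
\frac{2\omega}{\phi}(\ddot\phi+3H\dot\phi)+\dot\phi^2\frac{d}{d\phi}\left(\frac{\omega}{\phi}\right)+\frac{dV}{d\phi}=6(\dot H+2H^2).
\end{gather}
The radiation density is $\rho_r\propto a^{-4}$, and until section IV the matter density is $\rho_m\propto a^{-3}$. As in \cite{gl}, the EHDE density is
\be
\rho_h=\frac{3c^2\phi H^2}{8\pi},\qquad c>0,
\ee
and its pressure is defined by its conservation equation. We assume throughout that $H$, $\phi$ and $\rho_m$ are positive, that $\rho_r$ and $V$ are non-negative, and that $\omega(\phi)$ is continuously differentiable with
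\be
2\omega(\phi)+3>0.
\ee
This last condition says that the scalar is not a ghost.

Let a prime denote $d/dx$ with $x=\ln a$, and define
\be
b=1-c^2,\quad y=\frac{\phi'}{\phi},\quad \xi=1+\frac y2,\quad
\Omega_i=\frac{8\pi\rho_i}{3\phi H^2},\quad \Omega_V=\frac{V}{6\phi H^2}.
\ee
Equation (\ref{fried}) becomes
\be
\label{con}
\xi^2=c^2+\Omega_m+\Omega_r+\Omega_V+K,\qquad K=\frac{2\omega+3}{12}\,y^2\ge0 .
\ee
So $\xi$ never changes sign. If $\omega\ge0$ at any one time, then equation (\ref{fried}) gives $1+y>0$ at that time, and hence
\be
\label{branch}
\xi>c
\ee
at all times. We always take this branch, since $\omega$ is positive today. For $\omega>0$, equation (\ref{fried}) also gives $\Omega_m\le b+3/(2\omega)$. The conditions $\omega_0>10^4$ and $\Omega_{m0}>1.5\times10^{-4}$ therefore require $c<1$. In the rest of this section we take $0<c<1$ and $V=0$.

We first eliminate $\omega$. Multiplying equation (\ref{scalar}) by $\dot\phi$, we find that $E=\omega\dot\phi^2/\phi$ satisfies
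\be
\label{Eeq}
\dot E+6HE=6(\dot H+2H^2)\dot\phi .
\ee
Equation (\ref{fried}) gives $E/6=b\phi H^2+H\dot\phi-8\pi(\rho_m+\rho_r)/3$. When this is inserted in equation (\ref{Eeq}), the terms $\dot H\dot\phi$ cancel, and division by $H$ leaves
\be
\label{master}
\ddot\phi+(4+b)H\dot\phi+2b(\dot H+3H^2)\phi=\frac{8\pi}{3}(3\rho_m+2\rho_r).
\ee
For $b=1$ this is the equation used in \cite{beps,efp}. Now define
\be
s=y+2b,\qquad W=a^3s^2H^2,\qquad e^{U}=\frac{s^2}{4b\,\Omega_m}.
\ee
Since $s=2(\xi-c^2)$, equation (\ref{branch}) gives
\be
\label{smin}
s>2c(1-c).
\ee
Dividing equation (\ref{master}) by $\phi H^2$, we get
\be
s\,[\ln(sH)]'=3\Omega_m+2\Omega_r-y^2-(4+b)y-6b .
\ee
Because $a^3\phi H^2\Omega_m$ is constant, $W\propto e^U/\phi$. It follows that
\begin{gather}
\label{Wx}
(\ln W)'=U'-y,\\
\label{Ux}
sU'=6\Omega_m+4\Omega_r-y^2-5y-6b=2\Omega_m-s-4K,
\end{gather}
where equation (\ref{con}) was used to remove $\Omega_r$ in the last step. In terms of
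\be
\theta=\frac ys=1-\frac{2b}{s},\qquad \sigma^2=1+\frac{2b\,\omega}{3}>c^2,
\ee
the Friedmann equation reads
\be
\label{con2}
1-e^{-U}=\sigma^2\theta^2+\frac{4b\,\Omega_r}{s^2}.
\ee
In particular $U\ge0$ and $|\theta|<1/\sigma$. For constant $\omega$ and $\rho_r=0$, these equations reproduce the equation of \cite{gl},
\be
\label{gleq}
y'=\frac{3\Omega_m[1-(1+\omega)y]}{3+2b\,\omega},\qquad \Omega_m=b+y-\frac{\omega}{6}y^2 .
\ee

Before treating general solutions, we construct a special one which shows that a variable $\omega$ does change the problem. Take $\rho_r=0$ and $c^2\ge1/2$. If a positive function $y(x)$ is prescribed, equation (\ref{Ux}) is linear in $e^U$:
\be
\label{lin}
(e^U)'=\frac{3s}{2b}-\frac{y^2+5y+6b}{s}\,e^U .
\ee
Its solution gives $\Omega_m$ and $H$, and equation (\ref{con2}) gives $\omega$. Since $\dot\phi>0$, this defines a function $\omega(\phi)$, and reversing the steps above shows that equations (\ref{fried}) and (\ref{scalar}) hold.

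For $x\le0$ (the origin of $x$ is arbitrary here), use the fixed point $y_1=1/(1+\omega_1)$ of equation (\ref{gleq}), with $\omega_1>-1$. It has
\be
U_1>0,\qquad \Omega_m=b+\frac{5y_1+y_1^2}{6},\qquad q=\frac{1+y_1}{2}>0,
\ee
where $q=-\ddot a/(aH^2)$. The ratio $r=\rho_m/\rho_h=\Omega_m/c^2$ is as large as we like if $\omega_1$ is close to $-1$. For $0\le x\le\delta\le1$ set
\be
y=y_1-(y_1-y_2)(x/\delta)^3,\qquad 0<y_2<y_1/2.
\ee
The right side of equation (\ref{lin}) vanishes at $(y_1,U_1)$ and is Lipschitz in $y$, and the coefficient of $e^U$ is negative and bounded. Integrating it, we obtain $|e^U-e^{U_1}|\le C\delta(y_1-y)$, where $C$ denotes constants independent of $y_2$ and of the small number $\delta$. Hence $|U'|\le C(y_1-y)\le C\delta|y'|$. For small $\delta$ and $0<x\le\delta$, equation (\ref{con2}) then gives
\be
(\ln\sigma^2)'=\frac{U'}{e^U-1}+\frac{4b|y'|}{ys}>0,
\ee
so $\omega$ increases with time and the scalar is never a ghost. By equation (\ref{Wx}), $q=(1+y-U')/2+y'/s$, which is negative at $x=\delta$ for small $\delta$. Finally, as $y_2\to0$, the final value of $\omega$ diverges and that of $r$ tends to $be^{-U}/c^2<1$. The universe thus passes from deceleration with $r\gg1$ to acceleration with $r<1$ and $\omega>10^4$, as Gong and Liu suspected it might. A no-go theorem for variable $\omega$ must therefore constrain the whole history.

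We now consider all solutions, including radiation. Introduce the time $\tau$ and the abbreviations
\be
d\tau=\frac{s\,dx}{2b}=\frac{dx}{1-\theta},\qquad
\Theta=\frac{\sqrt{1-e^{-U}}}{c},\qquad \kappa=\frac{8bK}{s^2},\qquad \lambda=2c^2-1 .
\ee
For $b=1$, $\tau$ would be the Einstein frame e-folding number used in \cite{dn}. Equations (\ref{Wx})--(\ref{con2}) give
\begin{gather}
\label{sys}
\frac{dU}{d\tau}=\theta-c^2\Theta^2-\kappa,\qquad
\frac{d\ln W}{d\tau}=\lambda\theta-c^2\Theta^2-\kappa,\\
\label{adm}
|\theta|\le\Theta<1/c,\qquad \kappa\ge0 .
\end{gather}
The freedom in $\omega(\phi)$ is now contained in $\theta$ and $\kappa$. Let $\epsilon$ be the sign of $\lambda$, and define the continuous function
\be
f(U)=\begin{cases}
\dfrac{\lambda-\epsilon c^2\Theta}{1-\epsilon c^2\Theta}, & c^2\Theta<|\lambda|,\\[2mm]
0, & c^2\Theta\ge|\lambda| .
\end{cases}
\ee
Where $f\ne0$, it has the sign of $\lambda$ and satisfies $f<1$ and $\lambda-f=(1-f)\epsilon c^2\Theta$. In particular $|f|\le|\lambda|$. In this region equations (\ref{sys}) and (\ref{adm}) give
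\be
\label{mono}
\frac{d\ln W}{d\tau}-f\frac{dU}{d\tau}
=-(1-f)\left[c^2\Theta(\Theta-\epsilon\theta)+\kappa\right]\le0 .
\ee
Where $f=0$, the left side is at most $\Theta(|\lambda|-c^2\Theta)\le0$. Therefore $\ln W-\int_0^Uf\,dU$ never increases, whatever $\omega(\phi)$ is. For any two times $t_1<t_2$,
\be
\label{Wint}
\ln\frac{W(t_2)}{W(t_1)}\le\int_{U(t_1)}^{U(t_2)}f\,dU .
\ee

If $c\ge1/2$, then $|\lambda|\le c$ and the right side is at most $|I|$, where $I=\int_0^\infty f\,dU$. With $v=\epsilon\Theta$ we have $dU=2c^2v\,dv/(1-c^2v^2)$, and partial fractions give
\begin{align}
I&=\int_0^{\lambda/c^2}\left[\frac{4c^2}{1-c^2v}-\frac{c(2c+1)}{1-cv}-\frac{c(2c-1)}{1+cv}\right]dv\nonumber\\
\label{Ival}
&=\ln\frac{(c-\lambda)^{2c+1}}{16c^2b^4\,(c+\lambda)^{2c-1}} ,
\end{align}
with $(c+\lambda)^{2c-1}=1$ at $c=1/2$. Values of ${\cal G}(c)=e^{|I|}$ are listed in table \ref{tab}. If $c<1/2$, then $\lambda\le f\le0$ and the right side of equation (\ref{Wint}) is at most $|\lambda|U(t_1)$. In both cases $W$ is bounded to the future. By equation (\ref{smin}) the same is true of $a^3H^2$, so $a^{3/2}$ grows at most linearly in $t$.

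To see that ${\cal G}$ is optimal, take $\rho_r=0$ and constant $\omega$. Equation (\ref{gleq}) is regular at $\omega=-3/2$, where it becomes $y'=\xi(\xi^2-c^2)/c^2>0$. There $\kappa=0$ and $\Theta=|\theta|$, so equality holds in equation (\ref{mono}) while $\theta$ lies between $0$ and $\lambda/c^2$. This is the interval of $\xi$ between $1$ and $2c^2$. For $c>1/2$ the solution crosses it in a finite time, and $W$ grows by exactly ${\cal G}$. For $c\le1/2$, start just above $\xi=c$, where $U\to\infty$, and stop at $\xi=1$. The growth factor tends to ${\cal G}$ if $c=1/2$. It diverges if $c<1/2$, because $f\to(\lambda+c)/(1+c)<0$ as $U\to\infty$. By continuous dependence on $\omega$, each of these solutions is approximated by solutions with $\omega>-3/2$.

\begin{table}[htp]
\begin{tabular}{lccccccc}
\hline
$c^2$ & \ \ $0.25$\ \ & \ \ $0.4$\ \ & \ \ $0.5$\ \ & \ \ $0.6$\ \ & \ \ $0.7$\ \ & \ \ $0.8$\ \ & \ \ $0.9$\ \ \\
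\hline
${\cal G}(c)$ & $81/64$ & $1.006$ & $1$ & $1.005$ & $1.043$ & $1.175$ & $1.681$\\
Bound on ${\cal R}$ for $V\ge0$ & -- & $1.64$ & $1.42$ & $1.31$ & $1.25$ & $1.21$ & $1.18$\\
\hline
\end{tabular}
\caption{The optimal growth factor of $W$ from equation (\ref{Ival}), and the bound (\ref{Rpot}) on the shift parameter, rounded up.}
\label{tab}
\end{table}

We have proved the following result.

\medskip\noindent{\bf Theorem 1.} {\it Let $0<c<1$ and $V=0$, with no interaction. For every $\omega(\phi)>-3/2$ and every solution with $\xi>0$, the scale factor is bounded by a constant times $t^{2/3}$ at late times, so acceleration cannot last. If $c\ge1/2$, then for all $t_1<t_2$
\be
\left[a^3\Bigl(\frac{\dot\phi}{\phi}+2bH\Bigr)^2\right]_{t_2}
\le{\cal G}(c)\left[a^3\Bigl(\frac{\dot\phi}{\phi}+2bH\Bigr)^2\right]_{t_1}.
\ee
The constant ${\cal G}(c)$ cannot be lowered. For $c<1/2$ no such constant exists.}
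\medskip

As an application, suppose that $\omega\ge10^4$ at $t_1$ and at $t_2$, with no restriction in between. Since $a^3H^2=W(1-\theta)^2/(4b^2)$ and $|\theta|<1/\sigma$, the quantity $a^3H^2$ grows by at most ${\cal G}(\sigma+1)^2/(\sigma-1)^2$, with $\sigma$ evaluated at $\omega=10^4$. For $c^2=0.7$ this is less than $1.15$. In the $\Lambda$CDM model, $a^3H^2$ triples between $z=2$ and today.

\section{Distance to Last Scattering in the EHDE Model}

Theorem 1 limits what can follow a given state. We now look backwards from the present, and impose the solar system constraint only today. Let $\eta$ be the conformal time, $d\eta=dx/(aH)$. The comoving distance and the shift parameter are
\be
D(z)=\eta_0-\eta(z),\qquad {\cal R}(z)=\sqrt{\Omega_{m0}}\,H_0D(z).
\ee
At last scattering the Planck data give ${\cal R}=1.750\pm0.005$ \cite{chw}. To bound $D$, we look for a positive function which increases at least as fast as $\eta$.

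First take $c>1/2$, and allow any potential $V\ge0$. The function
\be
M=\frac{1}{aH\sqrt{\Omega_m}}\propto\sqrt{a\phi}
\ee
satisfies, by equation (\ref{con}) and because $2\xi-1>2c-1>0$,
\be
\label{Meq}
\frac{dM}{d\eta}=\frac{1+y}{2\sqrt{\Omega_m}}\ge\frac{2\xi-1}{2\sqrt{\xi^2-c^2}} .
\ee
The identity
\be
c^2(2\xi-1)^2-(4c^2-1)(\xi^2-c^2)=(\xi-2c^2)^2
\ee
shows that the right side is at least $\sqrt{4c^2-1}/(2c)$. We integrate from $\eta(z)$ to $\eta_0$, and use $M>0$ and ${\cal R}=D/M_0$. The result is
\be
\label{Rpot}
{\cal R}(z)<\frac{2c}{\sqrt{4c^2-1}}
\ee
at every redshift reached by the solution. For $c^2\ge1/2$ the right side is at most $\sqrt2$.

Next take $c^2\le1/2$, so that $\lambda\le0$, and let $V=0$. Define
\be
T=\frac{4b\,e^{c^2U}}{asH}=4b\,e^{c^2U}\sqrt{\frac aW}.
\ee
When we differentiate $\ln T$ using equation (\ref{sys}) and $dx/d\tau=1-\theta$, the coefficient of $\theta$ is $c^2-1/2-\lambda/2=0$. Thus
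\be
\frac{d\ln T}{d\tau}=\frac12\left[1-\lambda(c^2\Theta^2+\kappa)\right].
\ee
Since $d\tau/d\eta=asH/(2b)$ and $U\ge0$, we get
\be
\frac{dT}{d\eta}=e^{c^2U}\left[1-\lambda(c^2\Theta^2+\kappa)\right]\ge1 .
\ee
Therefore $D<T_0$. With $e^U=b/[\Omega_m(1-\theta)^2]$ this reads
\be
\label{Dbound}
H_0D(z)<2\,(1-\theta_0)^{1-2c^2}\left(\frac{1-c^2}{\Omega_{m0}}\right)^{c^2}.
\ee
The bound is saturated as $z\to\infty$ in the Einstein limit without radiation, where $\theta=0$, $\Omega_m=1-c^2$ and $H_0D\to2$.

It remains to remove $c$ from equation (\ref{Dbound}). Put $p=1-2c^2\ge0$, so that $2b=1+p$. Then
\be
{\cal R}<\sqrt2\,(2\Omega_{m0})^{p/2}(1+p)^{(1-p)/2}(1-\theta_0)^p .
\ee
If $\omega_0>10^4$, then $b\ge1/2$ gives $|\theta_0|<1/\sigma_0<0.0175$. Using $\ln(1+u)\le u$ twice, we obtain
\be
\label{ell}
\ln\frac{\cal R}{\sqrt2}<\frac p2(\ell-p)\le\frac{\ell^2}{8},\qquad
\ell=\max\{0,\ 1.035+\ln(2\Omega_{m0})\}.
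\ee
Together with equation (\ref{Rpot}), this covers all $c>0$ and proves the main no-go theorem.

\medskip\noindent{\bf Theorem 2.} {\it Consider the non-interacting EHDE model with the Hubble cutoff and any $\omega(\phi)>-3/2$.

(i) If $V=0$ and $\omega_0>10^4$, then for every $c>0$ and every redshift
\be
{\cal R}<\sqrt2\,e^{\ell^2/8}.
\ee
In particular, ${\cal R}<1.62$ if $\Omega_{m0}\le1/2$, and ${\cal R}<1.47$ if $\Omega_{m0}\le0.3$.

(ii) If $c>1/2$ and $\omega_0\ge0$, then ${\cal R}<2c/\sqrt{4c^2-1}$ for every potential $V(\phi)\ge0$. In particular, ${\cal R}<\sqrt2$ if $c^2\ge1/2$.}
\medskip

So without a potential, and with $\omega_0>10^4$ and $\Omega_{m0}\le 1/2$, no coupling function reaches ${\cal R}=1.75$. With a potential, $c^2\ge0.38$ gives ${\cal R}<1.71$, so the HDE cannot be the dominant component. The large $\omega$ examples of \cite{lgc} have $c^2=0.8$, $0.85$ and $0.95$. They do have accelerating attractors, but they also have ${\cal R}<1.21$, and no other choice of $V\ge0$ or $\omega(\phi)$ can repair this. Part (ii) cannot be extended to all $c$, since the $\Lambda$CDM model is recovered for $c\to0$, $\omega\to\infty$ and constant $V$. We do not claim that its constant is optimal for $c^2\neq1/2$.

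The quoted value of ${\cal R}$ assumes standard physics at recombination, which a varying $\phi$ may alter. A comparison which depends less on this assumption uses the same acoustic ruler in the CMB and in galaxy surveys. The angular scale $0.0104$ of the former \cite{planck} and the length $H_0r_d\approx1.0\times10^4$ km/s of the latter \cite{hjv} give $H_0D\gtrsim3.1$, provided the sound horizons at last scattering and at the baryon drag epoch are nearly equal. Part (i) gives $H_0D<\sqrt{2/\Omega_{m0}}\,e^{\ell^2/8}$, which decreases with $\Omega_{m0}$ over its allowed range. This bound is below $2.68$ for $\Omega_{m0}=0.3$, and below $3.04$ for all $\Omega_{m0}\ge0.22$.

\section{Interacting EHDE Model}

When the dark components exchange energy, we have
\be
\dot\rho_m+3H\rho_m=Q,\qquad \dot\rho_h+3H(1+w_h)\rho_h=-Q .
\ee
We leave $Q$ completely arbitrary, and again allow any $V\ge0$. Equations (\ref{con}) and (\ref{branch}) are unchanged. The interaction adds $-Q/(2H\rho_m\sqrt{\Omega_m})$ to $dM/d\eta$ in equation (\ref{Meq}), so part (ii) of theorem 2 remains true whenever $Q\le0$.

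For $Q>0$, lasting acceleration is possible even in Einstein gravity \cite{pz}. The question, as in \cite{gl}, is then whether there can be a matter dominated past. For large constant $\omega$ the ratio $r$ is bounded at each time. This fails for variable $\omega$, as the special solution of section II shows, but an average of $r$ is still bounded.

Let $A=a\sqrt{\phi/\phi_0}$ be the Einstein frame scale factor, so that $A_0=1$. Equation (\ref{con}) gives
\be
\label{A1}
(\ln A)'=\xi\ge\sqrt{c^2+\Omega_m}=c\sqrt{1+r}.
\ee
A long era with large $r$ thus makes $A$ very small in the past. On the other hand, equation (\ref{con}) also gives $\xi\ge\sqrt{\Omega_r}$. Since the radiation is conserved,
\be
\label{A2}
\frac{dA}{d\eta}=AaH\xi\ge a^2\sqrt{\frac{8\pi\rho_r}{3\phi_0}}=H_0\sqrt{\Omega_{r0}} .
\ee
Let $r_d=\int c_s\,d\eta$ be the comoving sound horizon accumulated up to the drag redshift $z_d$. The photon-baryon fluid has $c_s\le1/\sqrt3$, so the elapsed conformal time is at least $\sqrt3\,r_d$. Integrating equation (\ref{A2}) and using $A>0$, we get $A(z_d)\ge\sqrt{3\Omega_{r0}}\,H_0r_d$. Integrating equation (\ref{A1}) from $z_d$ to the present then gives the following result.

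\medskip\noindent{\bf Theorem 3.} {\it Let $\omega_0\ge0$ and $\rho_r>0$. For every $\omega(\phi)>-3/2$, every $V(\phi)\ge0$ and every interaction $Q$,}
\be
\label{thm3}
\int_0^{z_d}\sqrt{1+\frac{\rho_m}{\rho_h}}\;\frac{dz}{1+z}\le\frac1c\,\ln\frac{1}{\sqrt{3\Omega_{r0}}\,H_0r_d}.
\ee
\medskip

For $\omega_0>10^4$, $\phi_0^{-1}$ equals the measured Newton constant to one part in $10^4$, and the CMB photons alone give $H_0\sqrt{\Omega_{r0}}>1.65\times10^{-6}\,{\rm Mpc}^{-1}$. Low redshift data give $r_d=142.8\pm3.7$ Mpc without a model of the early universe \cite{hjv}. We assume only that $r_d\ge130$ Mpc and $z_d\ge1000$. The logarithm in equation (\ref{thm3}) is then less than $7.9$, while the interval $0\le z\le1000$ contains $6.91$ e-folds. The average over these e-folds obeys
\be
\left\langle\sqrt{1+r}\right\rangle<\frac{1.15}{c}.
\ee
Einstein gravity with only matter and HDE has $\sqrt{1+r}=1/c$. The three free functions $\omega$, $V$ and $Q$ together can raise this average by at most $15\%$.

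If $r\ge10$ during $N$ of these e-folds, then using $\sqrt{1+r}\ge1$ during the others we find
\be
N\le\frac{7.9/c-6.9}{\sqrt{11}-1}.
\ee
Hence $N<1.9$ for all $c^2\ge1/2$, and $N<1.1$ for $c^2=0.7$. In the $\Lambda$CDM model, matter exceeds dark energy tenfold during about $5.9$ of them.

To conclude, a coupling that increases with time evades the instantaneous obstruction found by Gong and Liu, but it does not rescue the model. With no potential or interaction, the acceleration is temporary and the last scattering surface is too close. If the HDE supplies at least half of the critical density, a non-negative potential leaves the distance too short, and an interaction cannot provide a long matter dominated era. These results assume a flat, expanding universe, a constant $c$ and a ghost-free scalar. They do not exclude a subdominant holographic term accompanied by another source of acceleration.

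\begin{thebibliography}{99}
\bibitem{acc} A.G. Riess {\it et al}, Astron. J. {\bf 116}, 1009 (1998); S. Perlmutter {\it et al}, Astrophys. J. {\bf 517}, 565 (1999).
\bibitem{planck} N. Aghanim {\it et al} (Planck Collaboration), Astron. Astrophys. {\bf 641}, A6 (2020).
\bibitem{rev} E.J. Copeland, M. Sami and S. Tsujikawa, Int. J. Mod. Phys. D {\bf 15}, 1753 (2006).
\bibitem{cohen} A. Cohen, D. Kaplan and A. Nelson, Phys. Rev. Lett. {\bf 82}, 4971 (1999).
\bibitem{hsu} S.D.H. Hsu, Phys. Lett. B {\bf 594}, 13 (2004).
\bibitem{li} M. Li, Phys. Lett. B {\bf 603}, 1 (2004).
\bibitem{pz} D. Pav\'on and W. Zimdahl, Phys. Lett. B {\bf 628}, 206 (2005).
\bibitem{wwl} S. Wang, Y. Wang and M. Li, Phys. Rep. {\bf 696}, 1 (2017).
\bibitem{ilq} F. Izaurieta, S. Lepe and C. Quinzacara, arXiv:2607.16370.
\bibitem{gong04} Y.G. Gong, Phys. Rev. D {\bf 70}, 064029 (2004).
\bibitem{bp} N. Banerjee and D. Pav\'on, Phys. Lett. B {\bf 647}, 477 (2007).
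\bibitem{ns} B. Nayak and L.P. Singh, Mod. Phys. Lett. A {\bf 24}, 1785 (2009).
\bibitem{xu} L. Xu {\it et al}, Eur. Phys. J. C {\bf 60}, 135 (2009), arXiv:0804.2925.
\bibitem{gl} Y.G. Gong and J. Liu, JCAP {\bf 09}, 010 (2008), arXiv:0807.2000.
\bibitem{cassini} B. Bertotti, L. Iess and P. Tortora, Nature {\bf 425}, 374 (2003).
\bibitem{bisabr} Y. Bisabr, arXiv:0808.1424.
\bibitem{lgc} J. Liu, Y.G. Gong and X. Chen, Phys. Rev. D {\bf 81}, 083536 (2010), arXiv:0912.0802.
\bibitem{beps} B. Boisseau, G. Esposito-Far\`ese, D. Polarski and A.A. Starobinsky, Phys. Rev. Lett. {\bf 85}, 2236 (2000).
\bibitem{efp} G. Esposito-Far\`ese and D. Polarski, Phys. Rev. D {\bf 63}, 063504 (2001).
\bibitem{dn} T. Damour and K. Nordtvedt, Phys. Rev. Lett. {\bf 70}, 2217 (1993).
\bibitem{chw} L. Chen, Q.G. Huang and K. Wang, JCAP {\bf 02}, 028 (2019), arXiv:1808.05724.
\bibitem{hjv} A. Heavens, R. Jimenez and L. Verde, Phys. Rev. Lett. {\bf 113}, 241302 (2014), arXiv:1409.6217.
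\end{thebibliography}

\end{document}
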